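\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{AppLemma}{Lemma}
\renewcommand{\theAppLemma}{A\arabic{AppLemma}}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Prob}{\mathbf P}

\begin{document}

\title[Random walks in alcoves]
{A short proof of the asymptotic formulae for random walks in alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler [S\'em.\ Lothar.\ Combin.\ {\bf 52} (2007), B52i]
determined the asymptotic number of walks, with fixed and with free
end point, in the alcoves of the classical affine Weyl groups and on
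the circle. We give a short proof of the whole result, constants
included. It requires no exact enumeration, no group characters, no
hypergeometric series and no contour integration. All constants for a
free end point come from one polynomial identity, which is proved in
half a page. Three of the original statements are corrected on the way.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Lattice walks that avoid given hyperplanes encode ballot sequences,
several kinds of tableaux, and the vicious walkers of statistical
physics \cite{Fi}. If the hyperplanes are the mirrors of a reflection
group, then a theorem of Gessel and Zeilberger \cite{GZ} counts the
walks by an alternating sum over the group. Grabiner \cite{Gr} converted
this sum into determinants for the alcoves of types $\tilde A_{n-1}$,
$\tilde B_n$, $\tilde C_n$, $\tilde D_n$ and for non-colliding particles
on a circle, and he asked how these numbers behave for long walks.

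The answer is due to Krattenthaler \cite{Kr}, and, for diagonal steps in
type $\tilde C_n$, to Krattenthaler, Guttmann and Viennot \cite{KGV}. It
fills twenty theorems, \cite[Theorems~12, 13, 15--32]{Kr}. Most of the
work goes into the constants for walks with a free end point. These are
sums of Weyl denominators over an alcove. They are evaluated type by
type, using four identities for classical group characters, basic
hypergeometric summations, and eight lemmas on special values. One
further case needs a saddle point analysis.

We prove all twenty theorems here, starting from the definition of the
walks. The Weyl denominator $\De$ is a positive eigenfunction of the
transfer operator, and this settles the case of a fixed end point. For
a free end point the main tool is a mean value property. Suppose that
each $f_j(u)$ is a combination of $e^{\pm i\theta_ju}$. Then the sum of
$\det(f_j(x_h))$ over all positions $x_1>\dots>x_n$ in an interval is an
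explicit multiple of \emph{one} value of the same determinant, that for
which the $x_h$ are packed together at the centre of the interval. The
three types $\tilde B_n$, $\tilde C_n$, $\tilde D_n$, integral and
half-integral points, and sums with and without signs are all instances
of this. Three statements of \cite{Kr} need a correction, namely
Theorem~16 for half-integral $m$ and Theorems~30 and~32. The details are
in the remarks closing Sections~\ref{sec:4} and~\ref{sec:5}.

Section~\ref{sec:2} contains the definitions. We treat type
$\tilde A_{n-1}$ in Section~\ref{sec:3}, the circle in
Section~\ref{sec:4}, and the other three types together in
Section~\ref{sec:5}. The summation identity and the mean value property
are proved in the appendix. From linear algebra we use the Vandermonde
determinant, the Cauchy--Binet formula and the Perron--Frobenius theorem.

We end the introduction with the sources of the ideas. The closest
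earlier work is by Defosseux \cite{De}, who obtained asymptotics for a
fixed end point from the Perron--Frobenius theorem with $\De$ as
eigenvector. She works with fusion coefficients, and takes the norm of
$\De$ from the theory of affine Lie algebras. Her framework leaves out
diagonal steps in type $\tilde C_n$, alters the model with standard steps
in type $\tilde B_n$, and in type $\tilde A_{n-1}$ concerns walks
projected onto a hyperplane. Our proof of Theorem~\ref{thm:fix} is an
elementary version of her argument. The determinantal eigenfunctions in
Section~\ref{sec:3} are the classical ones of free fermions on a ring;
see \cite{GLT} for the associated Markov chains. Two observations in that
section are taken from \cite{Kr}, and are proved again: consecutive
frequencies dominate, and every point admits equally many positive and
negative steps. Lemma~\ref{lem:Mac} is Macdonald's bounded Littlewood
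identity \cite[Ch.~I.5, Ex.~16]{Ma}, which \cite{Kr} quotes for the
circle. Bressoud \cite{Br} gave an inductive proof of it; we give a
proof by truncation and symmetry. Special cases of Lemma~\ref{lem:mean}
are equivalent to formulae of Okada \cite{Ok} for products of rectangular
characters. Brent, Krattenthaler and Warnaar \cite{BKW} used such
formulae, and signed variants of them, to evaluate discrete
Macdonald--Mehta integrals. What we add is that the one identity of
Macdonald yields every constant in \cite{Kr}, by multilinearity in types
$\tilde B_n$, $\tilde C_n$, $\tilde D_n$ and by a rotation of the
variables in type $\tilde A_{n-1}$.

\section{Alcoves, walks, and eigenfunctions}\label{sec:2}

Let $m$ be a positive element of $\frac12\Z$. The alcove
$\A\subset\mathbb R^n$ is given by
\begin{align*}
\tilde A_{n-1}:&\quad x_1>\dots>x_n>x_1-m,\\
\tilde C_n:&\quad m>x_1>\dots>x_n>0,\\
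\tilde B_n:&\quad x_1>\dots>x_n>0,\quad x_1+x_2<2m,\\
\tilde D_n:&\quad x_1>\dots>x_{n-1}>|x_n|,\quad x_1+|x_2|<2m,
\end{align*}
with $n\ge2$ in the last two cases. (The modulus of $x_2$ matters only
for $n=2$, where it supplies the fourth wall.) For a \emph{vector} $x$,
we write $|x|$ for the sum of its components, and $x+t$ for the result of
adding the number $t$ to each component. We put $\rho_j=\frac{n+1}2-j$
and $\rho=(\rho_1,\dots,\rho_n)$.

There are three step sets: the \emph{positive standard steps} $e_j$
(used in type $\tilde A_{n-1}$ only), the \emph{standard steps}
$\pm e_j$, and the \emph{diagonal steps} $\frac12(\pm1,\dots,\pm1)$. The
sum $S(\theta)$ of $e^{i\langle\theta,s\rangle}$ over all steps $s$ is,
respectively,
\[
\sum_{j=1}^ne^{i\theta_j},\qquad\sum_{j=1}^n2\cos\theta_j,\qquad
\prod_{j=1}^n2\cos\frac{\theta_j}2 .
\]
The \emph{lattice points} are those of $\Z^n$ and, for diagonal steps,
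also those of $(\Z+\frac12)^n$. In type $\tilde A_{n-1}$, and for
standard steps in type $\tilde C_n$, we take $m$ to be an integer. Nothing
is lost, since there $m$ and $\lceil m\rceil$ give the same lattice
points.

For lattice points $\eta,\la\in\A$, let $W_k(\eta,\la)$ be the number of
walks with $k$ steps from $\eta$ to $\la$ inside $\A$, and let
$W_k(\eta)=\sum_\la W_k(\eta,\la)$. We call $\la$ \emph{admissible}
(for $\eta$ and $k$) if, according to the step set,
\[
|\la|=|\eta|+k,\qquad |\la|\equiv|\eta|+k\ (\mathrm{mod}\ 2),\qquad
2\la_j\equiv2\eta_j+k\ (\mathrm{mod}\ 2).
\]
Other end points cannot be reached. We set $b=2$ for standard steps and
$b=1$ for diagonal steps.

\begin{Lemma}\label{lem:eig}
Let $f$ be a linear combination of exponentials
$e^{i\langle\theta,x\rangle}$, all with the same value $S(\theta)=S_0$.
If $f$ vanishes on the walls of $\A$, then
\[
\sum_\la W_k(\eta,\la)f(\la)=S_0^k\,f(\eta).
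\]
\end{Lemma}

\begin{proof}
In one step, $x_h\pm x_l$ moves within $\Z$ by at most $1$. A single
coordinate moves within $\Z$ by at most $1$ or, for diagonal steps, within
$\frac12\Z$ by $\frac12$. Hence no step jumps over a wall: a step that
leaves $\A$ ends where $f$ vanishes. The identity
$\sum_sf(x+s)=S_0f(x)$ is therefore the case $k=1$, and we iterate.
\end{proof}

We also record a form of the Vandermonde determinant. Let
$g_1,g_2,\dots$ be one of the four sequences
\[
2\sin r\alpha,\quad 2\sin(r-\tfrac12)\alpha,\quad
2\cos(r-\tfrac12)\alpha,\quad 2\cos(r-1)\alpha\qquad(r=1,2,\dots),
\]
where the first term of the last sequence is replaced by $1$. Then
$g_r/g_1$ is a monic polynomial of degree $r-1$ in $2\cos\alpha$, whence
\begin{equation}\label{eq:Van}
\det_{1\le h,r\le n}\big(g_r(\alpha_h)\big)
=\prod_{h}g_1(\alpha_h)\prod_{h<l}(2\cos\alpha_l-2\cos\alpha_h).
\end{equation}

\section{Asymptotics for walks in the alcove of type $\tilde A$}
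\label{sec:3}

In this section and the next we assume $m>n$; for $m=n$ see the remark in
Section~\ref{sec:4}. Put
$a_\theta(x)=\det_{h,j}(e^{i\theta_jx_h})$ and $\xi=2\pi\rho/m$. By the
Vandermonde determinant,
\[
\De(x):=\prod_{h<l}2\sin\frac{\pi(x_h-x_l)}m=i^{-\binom n2}a_\xi(x).
\]
This function is positive on $\A$. The number $\La:=S(\xi)$ is positive
too. For the three step sets it equals
\[
\frac{\sin(n\pi/m)}{\sin(\pi/m)},\qquad
2\,\frac{\sin(n\pi/m)}{\sin(\pi/m)},\qquad
\prod_{j=1}^n2\cos\frac{\pi\rho_j}m .
\]
The map $\sigma(x)=(x_n+m,x_1,\dots,x_{n-1})$ preserves $\A$ and $\De$,
and it raises $|x|$ by $m$. Two points of $\A$ are in the same
$\sigma$-orbit if and only if their coordinates give the same set of
residues modulo $m$. In particular, the lattice points form finitely many
orbits.

If all the numbers $e^{im\theta_j}$ are equal, then $a_\theta$ has two
proportional rows on each wall. The same holds for
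$a_{\theta+t}(x)=e^{it|x|}a_\theta(x)$, so Lemma~\ref{lem:eig} gives
\begin{equation}\label{eq:twist}
\sum_\mu W_k(\eta,\mu)\,e^{it(|\mu|-|\eta|)}a_\theta(\mu)
=S(\theta+t)^k\,a_\theta(\eta)\qquad(t\in\mathbb R).
\end{equation}
The case $\theta=\xi$, $k=1$ shows that $\varphi(t):=S(\xi+t)/\La$ has
non-negative coefficients. Thus it is the characteristic function of a
random variable. Let $Y_k$ be the sum of $k$ independent copies of this
variable. Everything in type $\tilde A_{n-1}$ and on the circle will
follow from the next estimate.

\begin{Proposition}\label{prop:A}
There is a number $\kappa<\La$ such that, uniformly for admissible $\la$,
\[
W_k(\eta,\la)=\frac{\De(\eta)\De(\la)}{m^{n-1}}\,\La^k\,
\Prob\big(Y_k=|\la|-|\eta|\big)+O(\kappa^k).
\]
\end{Proposition}

\begin{proof}
Let $d=|\la|-|\eta|$. Taking the coefficient of $e^{idt}$ in
\eqref{eq:twist}, we obtain
\begin{equation}\label{eq:T}
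T(\theta):=\sum_{|\mu|=|\la|}W_k(\eta,\mu)\,a_\theta(\mu)
\overline{a_\theta(\la)}
=a_\theta(\eta)\overline{a_\theta(\la)}\;
\langle e^{idt}\rangle\,S(\theta+t)^k .
\end{equation}
Only points with $\mu-\la\in\Z^n$ contribute. Let $\Theta$ consist of the
vectors $\frac{2\pi}m(r_1,\dots,r_n)$ with integers $m>r_1>\dots>r_n\ge0$.
The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\sum_{\theta\in\Theta}a_\theta(\mu)\overline{a_\theta(\la)}
=\det_{h,l}\Big(\sum_{r=0}^{m-1}e^{2\pi ir(\mu_h-\la_l)/m}\Big).
\end{equation}
This is $0$ unless $\mu$ is in the orbit of $\la$. As $|\mu|=|\la|$, we
then have $\mu=\la$, and the value is $m^n$. Hence
$m^nW_k(\eta,\la)=\sum_{\theta\in\Theta}T(\theta)$.

Call $\theta\in\Theta$ an \emph{arc} if the $r_j$ form a set of
consecutive residues modulo $m$. The sum defining $T(\theta)$ does not
change if the $\theta_j$ are permuted, altered by multiples of $2\pi$, or
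all shifted by the same amount. So each of the $m$ arcs contributes
$T(\xi)=\De(\eta)\De(\la)\La^k\,\Prob(Y_k=d)$. This is the main term.

By \eqref{eq:T}, $|T(\theta)|\le n!^2M(\theta)^k$, where
$M(\theta)=\max_t|S(\theta+t)|$. For an arc we have
$M(\theta)=\La\max|\varphi|=\La$. It remains to show that only arcs
maximise $M$ on $\Theta$. For the two standard step sets, $M(\theta)$ is a
fixed multiple of $\max_t\sum_j\cos(\theta_j+t)$. For diagonal steps it is
$\max_t\prod_j|2\cos\frac12(\theta_j+t)|$. Both $\cos u$ and
$|\cos\frac u2|$ decrease strictly with the distance of $e^{iu}$ from $1$.
Thus, at a maximising pair $(\theta,t)$, the points $e^{i(\theta_j+t)}$
are $n$ vertices of a regular $m$-gon such that no other vertex is closer
to $1$ than one of them. Such vertices are consecutive.
\end{proof}

For positive standard steps, $Y_k=k$. For standard steps,
$\varphi(t)=\cos t$ and $Y_k\in k+2\Z$. For diagonal steps,
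\[
\varphi(t)=\prod_j\frac{\cos\frac12(\xi_j+t)}{\cos\frac12\xi_j}
=\frac{e^{int/2}}\La\Big(1+\frac{\sin(n\pi/m)}{\sin(\pi/m)}\,e^{-it}
+\cdots\Big),
\]
so that $Y_k\in\frac{nk}2+\Z$, and $Y_1$ takes two adjacent values with
positive probability. In the last two cases $\varphi$ is even, and
\begin{equation}\label{eq:phi}
|\varphi(t)|<1\quad(0<t<2\pi/b),\qquad
\log\varphi(t)=-\tfrac12vt^2+O(t^4)\quad(t\to0).
\end{equation}
Here $v=1$ for standard steps, and
$v=\sum_j\big(2\cos\frac{\pi\rho_j}m\big)^{-2}$ for diagonal steps.

We begin with a fixed end point, that is, with
\cite[Theorems~12, 15, 16]{Kr}.

\begin{Theorem}\label{thm:Afix}
Let $k\to\infty$, with $\la$ admissible. For positive standard steps,
\[
W_k(\eta,\la)\sim\frac{\De(\eta)\De(\la)}{m^{n-1}}\,\La^k .
\]
For standard or diagonal steps and fixed $\la$,
\[
W_k(\eta,\la)\sim\frac b{\sqrt{2\pi vk}}\,
\frac{\De(\eta)\De(\la)}{m^{n-1}}\,\La^k .
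\]
\end{Theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:A}, since $\De(\la)$ takes only
finitely many values, all positive. For the second, with $d=|\la|-|\eta|$,
\[
\Prob(Y_k=d)=\frac b{2\pi}\int_{-\pi/b}^{\pi/b}\varphi(t)^ke^{-idt}\,dt .
\]
By \eqref{eq:phi}, $|\varphi(t)|\le e^{-\gamma t^2}$ on this range for some
$\gamma>0$. After the substitution $t=u/\sqrt k$, dominated convergence
shows that $\sqrt k\,\Prob(Y_k=d)\to b/\sqrt{2\pi v}$.
\end{proof}

Next we let the end point be free. The following statement covers
\cite[Theorem~13]{Kr} and, as Section~\ref{sec:4} will show,
\cite[Theorems~18, 20]{Kr}.

\begin{Theorem}\label{thm:Afree}
For each of the three step sets, as $k\to\infty$,
\[
W_k(\eta)\sim\frac{\De(\eta)}{m^{\lfloor n/2\rfloor}}\,\La^k
\Bigg(\prod_{j=1}^{\lfloor n/2\rfloor}\cot\frac{\pi\rho_j}m
+\varepsilon\prod_{j=1}^{\lfloor n/2\rfloor}\tan\frac{\pi\rho_j}m\Bigg).
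\]
Here $\varepsilon=(-1)^{|\eta|+k+n/2}$ if $m$ and $n$ are even and the
steps are not diagonal, and $\varepsilon=0$ otherwise.
\end{Theorem}

\begin{proof}
Let $G(c)$ be the sum of $\De(x)$ over all $x\in\A\cap\Z^n$ with $|x|=c$.
We sum Proposition~\ref{prop:A} over the $O(k)$ admissible points for which
$|\la|$ is within $nk$ of $|\eta|$. As $\De(x+\frac12)=\De(x)$, this gives
\begin{equation}\label{eq:EG}
W_k(\eta)=\frac{\De(\eta)}{m^{n-1}}\,\La^k\;
\mathbf E\,G(|\eta|+Y_k-\delta)+O(k\kappa^k),
\end{equation}
where $\delta=0$ if the end points are integral, and $\delta=n/2$ if not.

For $y\in\A\cap\Z^n$, let $g(y)\ge1$ be the number of gaps
$y_1-y_2,\dots,y_{n-1}-y_n,\,y_n-y_1+m$ that exceed $1$. Exactly $g(y)$ of
the points $y+e_j$ lie in $\A$, and so do exactly $g(y)$ of the points
$y-e_j$. In particular $G(c)>0$ for all $c\in\Z$. Lemma~\ref{lem:eig} holds
for the steps $-e_j$ just as for the steps $e_j$, and for $f=\De$ the
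eigenvalue is the same. Summing its case $k=1$ over all starting points of
level $c+1$, respectively $c-1$, we find
\[
\frac{\sin(n\pi/m)}{\sin(\pi/m)}\,G(c\pm1)=\sum_{|y|=c}g(y)\De(y).
\]
So $G$ has period $2$, say $G(c)=G_++(-1)^cG_-$. The maps $\sigma$ and
$x\mapsto x+1$ show that it also has periods $m$ and $n$. Hence $G_-=0$
unless $m$ and $n$ are even. The expectation in \eqref{eq:EG} is
$G_++(-1)^{|\eta|+k}G_-$ for the two standard step sets. For diagonal steps
it is $G_++O(|\varphi(\pi)|^k)$, and $|\varphi(\pi)|<1$.

It remains to compute $G_\pm$. From now on, the lower sign is used only for
even $m$ and $n$. Each orbit of integral points has one point with
$0\le|x|<m$, and one with $m>x_1>\dots>x_n\ge0$. Therefore
\[
i^{\binom n2}\,m\,G_\pm=\lim_{t\to0}\ \sum_{m>x_1>\dots>x_n\ge0}
\det_{h,j}\big(z_j^{x_h}\big),\qquad z_j=\pm e^{i(\xi_j+t)} .
\]
We apply Lemma~\ref{lem:Mac} with $N=m$. All $z_j^m$ are equal to
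$\tau=(-1)^{n-1}e^{imt}$. Thus the matrix in the numerator of
\eqref{eq:Mac} is $1-\tau R$ times the Vandermonde matrix, where $R$
reverses the order of the rows. With $p=\lfloor n/2\rfloor$, the sum is
therefore
\[
(1-\tau^2)^p(1-\tau)^{n-2p}\prod_j\frac1{1-z_j}
\prod_{j<l}\frac{z_j-z_l}{1-z_jz_l}.
\]
Write $j'=n+1-j$, so that $z_jz_{j'}=e^{2it}\to1$. The factors fall into
the groups
\begin{align*}
\frac{z_j-z_l}{1-z_jz_l}\cdot\frac{z_l-z_{j'}}{1-z_lz_{j'}}
&\longrightarrow-1&&(j<l<j'),\\
\frac{1-\tau^2}{1-z_jz_{j'}}\cdot\frac{z_j-z_{j'}}{(1-z_j)(1-z_{j'})}
&\longrightarrow m\,\frac{1\pm e^{i\xi_j}}{1\mp e^{i\xi_j}}&&(j\le p),
\end{align*}
and, for odd $n$, the single factor $(1-\tau)/(1-e^{it})\to m$. There are
$\frac12\big(\binom n2-p\big)$ groups of the first kind. The second limit
is $im\cot\frac{\xi_j}2$ for the upper sign and $-im\tan\frac{\xi_j}2$ for
the lower sign. Consequently
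\begin{equation}\label{eq:G}
mG_+=m^{n-p}\prod_{j=1}^p\cot\frac{\pi\rho_j}m,\qquad
mG_-=(-1)^pm^{n-p}\prod_{j=1}^p\tan\frac{\pi\rho_j}m,
\end{equation}
and \eqref{eq:EG} turns into the assertion.
\end{proof}

\section{Asymptotics for walks on the circle}\label{sec:4}

A walk \emph{on the $m$-circle} has standard or diagonal steps, its
coordinates are read modulo $m$, and no two of them may ever coincide. We
keep the notation of Section~\ref{sec:3}. The next theorem is
\cite[Theorems~17--20]{Kr}.

\begin{Theorem}\label{thm:circ}
Let $\eta$ and $\la$ be lattice points with $m>\eta_1>\dots>\eta_n\ge0$
and $m>\la_{s+1}>\dots>\la_n>\la_1>\dots>\la_s\ge0$ for some $s$. Put
$\tilde\la=\la+m(e_1+\dots+e_s)$. Let $k\to\infty$ through values for which
$\tilde\la+wm$ is admissible for some integer $w$. Then the number of walks
with $k$ steps from $\eta$ to $\la$ on the $m$-circle is asymptotically
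\[
\frac{\gcd(b,mn)}{n\,m^n}\,\De(\eta)\,|\De(\la)|\,\La^k .
\]
The number of such walks with a free end point is given by
Theorem~\ref{thm:Afree}.
\end{Theorem}

\begin{proof}
Perform the steps of the walk in $\mathbb R^n$, starting from $\eta\in\A$.
The coordinates are distinct modulo $m$ inside $\A$ but not on its walls,
and no wall can be jumped over. So walks on the circle are the same as
walks in $\A$. This proves the last sentence.

The points of $\A$ that reduce to $\la$ are the $\tilde\la+wm$ with
$w\in\Z$, and at each of them $\De$ has the value $|\De(\la)|$. By
Proposition~\ref{prop:A}, the number we want is
\[
\frac{\De(\eta)|\De(\la)|}{m^{n-1}}\,\La^k\,
\Prob\big(Y_k\equiv|\tilde\la|-|\eta|\ (\mathrm{mod}\ mn)\big)
+O(k\kappa^k).
\]
Let $d=|\tilde\la+wm|-|\eta|$ for an admissible choice of $w$, so that
$Y_k-d\in b\Z$. The probability is the average of $\varphi(t)^ke^{-idt}$
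over $t=2\pi r/(mn)$, $0\le r<mn$. The $\gcd(b,mn)$ terms with
$t\in\frac{2\pi}b\Z$ are equal to $1$. By \eqref{eq:phi}, the others are
exponentially small.
\end{proof}

\begin{Remark}
(1) If $m=n\ge2$, then no standard step is possible, and the only possible
diagonal steps are $\pm\frac12(1,\dots,1)$. For these, \eqref{eq:twist}
gives $\La=2$ and $\varphi(t)=\cos\frac{nt}2$, so that $v=n^2/4$. Moreover
$\De=n^{n/2}$ by \eqref{eq:CB}, and this is also the value of the first
product in \eqref{eq:G}. Theorems~\ref{thm:Afix}--\ref{thm:circ} then read
$2^k\sqrt{2/(\pi k)}$, $2^k$ and $2^k/n$. They remain true, being the
familiar counts for simple walks on a line and on a cycle of length $2n$.

(2) In \cite[Theorem~16]{Kr}, $m$ may be a half-integer. The formula must
then be read with $\lceil m\rceil$ in place of $m$, because the two alcoves
contain the same lattice points.
\end{Remark}

\section{Asymptotics for walks in the alcoves of types $\tilde C$,
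$\tilde B$ and $\tilde D$}\label{sec:5}

Write $[u]=2\sin\frac{\pi u}{2m}$. The three types differ in the following
data, where $\I$ is a list of intervals.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|l}
&\theta_j&f_1(u)&f_j(u),\ j\ge2&Z&\I\\\hline
\tilde C_n&j\frac\pi m&[2u]&2\sin\theta_ju&(2m)^n&(0,m)\\
\tilde B_n&(j-\frac12)\frac\pi m&[u]&2\sin\theta_ju&2(2m)^n&(0,m),(0,m]\\
\tilde D_n&(j-1)\frac\pi m&1&2\cos\theta_ju&2(2m)^n&
(0,m),(0,m],[0,m),[0,m]
\end{array}
\]
Note that $f_1(u)=2\sin\theta_1u$ in the first two rows. We now put
$\La=S(\theta)$ and, using \eqref{eq:Van},
\begin{equation}\label{eq:De}
\De(x):=\det_{h,j}\big(f_j(x_h)\big)
=\prod_hf_1(x_h)\prod_{h<l}[x_h-x_l][x_h+x_l].
\end{equation}
The product shows that $\De$ is positive on $\A$ and zero on its walls.
Since $S$ is invariant under permutations and sign changes, the determinant
shows that Lemma~\ref{lem:eig} applies to $\De$, with $S_0=\La$.

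We assume that at least one step is possible in $\A$, as otherwise there is
nothing to count. Then $\La>0$ by Lemma~\ref{lem:eig}. Moreover $m$ must
exceed $n$, $n-\frac12$, $n-1$ in the three types, which means that
$\theta_n<\pi$.

Let $\LL$ be $\Z$ or $\Z+\frac12$. For an interval $I$, let $X(I)$ be the
set of all $x_1>\dots>x_n$ in $I\cap\LL$. Sort the points of $\A\cap\LL^n$
according to whether $x_1>m$ and whether $x_n<0$. In the first event replace
$x_1$ by $2m-x_1$, and in the second replace $x_n$ by $-x_n$. This folding,
which is also used in \cite{Kr}, preserves $\De$ and is a bijection
\begin{equation}\label{eq:fold}
\A\cap\LL^n\longrightarrow\bigsqcup_{I\in\I}X(I).
\end{equation}

Again we start with a fixed end point. The theorem below comprises
\cite[Theorems~21, 23, 25, 27, 29, 31]{Kr}.

\begin{Theorem}\label{thm:fix}
For standard or diagonal steps, there is a number $\kappa<\La$ such that,
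for admissible $\la$,
\[
W_k(\eta,\la)=\frac bZ\,\De(\eta)\De(\la)\,\La^k+O(\kappa^k).
\]
\end{Theorem}

\begin{proof}
The lattice points of $\A$ and the steps between them form a finite
bipartite graph. We check that it is connected. Let $x^0$ consist of the
$n$ smallest positive (in type $\tilde D_n$: non-negative) elements of
$\LL$, in decreasing order. If $x\in\A\cap\LL^n$ differs from $x^0$, move
the last coordinate in which they differ one unit towards $x^0$. The new
point is in $\A$. Hence standard steps connect $\A\cap\LL^n$. Next, if $x$
and $x+e_j$ are in $\A$, then so is
$y=x+\frac12(-1,\dots,-1,1,\dots,1)$, with $j-1$ minus signs. Indeed, $y$ is
at least as far from each wall as one of these two points is. Thus a
standard step can be replaced by two diagonal steps. Since some diagonal
step joins the two choices of $\LL$, that graph is connected as well.

For the adjacency matrix of a connected bipartite graph, the
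Perron--Frobenius theorem \cite[Sec.~8.8]{GR} says the following. If $\De$
is a positive eigenvector with eigenvalue $\La$, then $\pm\La$ are simple
eigenvalues and all others have smaller modulus. An eigenvector for $-\La$
results from changing the sign of $\De$ on one colour class. As the matrix
is symmetric, we obtain, for admissible $\la$,
\[
W_k(\eta,\la)=\frac{2\De(\eta)\De(\la)}{\sum_x\De(x)^2}\,\La^k+O(\kappa^k).
\]

It suffices to show that the sum of $\De^2$ over $\A\cap\LL^n$ is $Z$, for
either $\LL$. Put $w(0)=w(m)=\frac12$, and $w(u)=1$ for $0<u<m$. Observe that
all $f_j$ vanish at an end point of $[0,m]$ which lies in no interval of
$\I$. So \eqref{eq:fold} and the Cauchy--Binet formula give
\[
\sum_{\A\cap\LL^n}\De^2
=\#\I\sum_{x\in X([0,m])}\De(x)^2\prod_hw(x_h)
=\#\I\,\det_{j,l}\Big(\sum_{u\in[0,m]\cap\LL}w(u)f_j(u)f_l(u)\Big).
\]
The function $f_jf_l$ is even, and it is a combination of exponentials
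$e^{\pi iru/m}$ with integers $|r|<2m$. Hence the inner sum is half the sum
over a full period $2m$, that is, $m$ times the constant term of $f_jf_l$.
This is $2m\delta_{jl}$, except that it is $m$ for $j=l=1$ in type
$\tilde D_n$. The total is $Z$ in each case.
\end{proof}

For a free end point we need $\De$ at $n$ consecutive positions. With
$y=\rho+u$, put
\[
P(u)=\De(y)=\prod_hf_1(y_h)\prod_{h<l}[l-h][y_h+y_l].
\]
In types $\tilde C_n$ and $\tilde B_n$ let $Q=P$. In type $\tilde D_n$ let
\[
Q(u)=\sum_{r=1}^n(-1)^{r-1}y_r\prod_{h\ne r}[2y_h]
\prod_{\substack{h<l\\h,l\ne r}}[l-h][y_h+y_l].
\]
In type $\tilde B_n$, let $P^*(u)$ be the product $P(u)$ with each factor
$f_1(y_h)=[y_h]$ replaced by $[(2m+1)y_h]$. In a sum over $I\in\I$, we write
$N$ for the number of elements of $I\cap\LL$, and $c$ for their mean. The
last theorem comprises \cite[Theorems~22, 24, 26, 28, 30, 32]{Kr}.

\begin{Theorem}\label{thm:free}
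Let $\LL=\Z$ for standard steps, and $\LL=\Z+\eta_1+\frac k2$ for diagonal
steps. As $k\to\infty$,
\[
W_k(\eta)\sim\frac{\De(\eta)}Z\,\La^k\cdot
\begin{cases}
\Sigma+(-1)^{|\eta|+k}\,\Sigma^*&\text{for standard steps,}\\
\Sigma&\text{for diagonal steps,}
\end{cases}
\]
where
\begin{equation}\label{eq:Sig}
\Sigma=\sum_{I\in\I}\frac{P(c)\,Q(N/2)}{Q(n/2)}.
\end{equation}
If $m$ is a half-integer, then $\Sigma^*=0$. If $m$ is an integer, then in
type $\tilde B_n$
\begin{equation}\label{eq:SB}
\Sigma^*=\sum_{I\in\I}\frac{P^*(c)\,P^*(N/2)}{P^*(n/2)},
\end{equation}
in type $\tilde D_n$
\begin{equation}\label{eq:SD}
\Sigma^*=\sum_{\substack{I\in\I\\N\equiv n\ (\mathrm{mod}\ 2)}}
(-1)^{\binom n2+n\min(I\cap\Z)}\,\frac{P(c)\,P(N/2)}{P(n/2)},
\end{equation}
and in type $\tilde C_n$
\begin{equation}\label{eq:SC}
\Sigma^*=(-1)^{\binom{n+1}2}\,\Sigma\cdot
\begin{cases}
\prod_{h=1}^{\lceil n/2\rceil}\tan^2\frac{(2h-1)\pi}{2m},
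&m\text{ even},\\[3pt]
\prod_{h=1}^{n/2}\big(\sin^2\frac{(2h-1)\pi}{2m}\big/
\cos^2\frac{h\pi}m\big),&m\text{ odd},\ n\text{ even},\\[3pt]
0,&m\text{ and }n\text{ odd}.
\end{cases}
\end{equation}
\end{Theorem}

\begin{proof}
Summing Theorem~\ref{thm:fix} over the admissible $\la$, we get the
asymptotic formula, with a positive main term and with
\[
\Sigma=\sum_{x\in\A\cap\LL^n}\De(x),\qquad
\Sigma^*=\sum_{x\in\A\cap\Z^n}(-1)^{|x|}\De(x).
\]
We split these sums according to \eqref{eq:fold}. By Lemma~\ref{lem:mean},
\[
\sum_{x\in X(I)}\De(x)=P(c)\,\frac{\Psi_\theta(N/2)}{\Psi_\theta(n/2)}.
\]
In types $\tilde C_n$ and $\tilde B_n$, the determinant $\Psi_\theta$ is a
constant multiple of $P$, by \eqref{eq:De}. In type $\tilde D_n$ its first
column is $(y_h)_h$, and the complementary minors are, up to a common
constant, determinants \eqref{eq:De} of type $\tilde C_{n-1}$. So it is a
constant multiple of $Q$. This proves \eqref{eq:Sig}.

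If $m$ is a half-integer, then the involution $x_1\mapsto2m-x_1$ reverses
the sign $(-1)^{|x|}$, whence $\Sigma^*=0$. Let $m$ be an integer. Then
\eqref{eq:fold} preserves the sign. Let $f_j^*$ be $f_j$ with $\theta_j$
replaced by $\theta_j+\pi$; in type $\tilde D_n$ this means
$f_1^*(u)=\cos\pi u$. At integers, $f_j^*(u)=(-1)^uf_j(u)$. Hence
Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:sign}
\sum_{x\in X(I)}(-1)^{|x|}\De(x)
=\det_{h,j}\big(f_j^*(c+\rho_h)\big)\,
\frac{\Psi_{\theta+\pi}(N/2)}{\Psi_{\theta+\pi}(n/2)}.
\end{equation}
To read off the right-hand side, note that
\begin{equation}\label{eq:half}
\sin\big((\theta_j+\pi)u\big)=
\begin{cases}\cos\pi u\,\sin\theta_ju,&u\in\Z,\\
\sin\pi u\,\cos\theta_ju,&u\in\Z+\frac12.\end{cases}
\end{equation}

\emph{Type $\tilde B_n$.} By \eqref{eq:half} and \eqref{eq:Van}, we have
$\det(f_j^*(u+\rho_h))=P^*(u)$ whenever $2u\in\Z$. The determinant
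$\Psi_{\theta+\pi}(u)$ is a constant multiple of this one. This yields
\eqref{eq:SB}.

\emph{Type $\tilde D_n$.} If $N-n$ is odd, then $\rho+N/2$ is integral, and
the first column of $\Psi_{\theta+\pi}(N/2)$ is zero. If $N=n+2p$, then
\eqref{eq:half} turns the quotient in \eqref{eq:sign} into
$(-1)^{np}P(N/2)/P(n/2)$. In that case $\rho+c$ is integral, so the other
factor is $(-1)^{nc}P(c)$. Since $nc=n\min(I\cap\Z)+\binom n2+np$, we obtain
\eqref{eq:SD}.

\emph{Type $\tilde C_n$.} Here $c=m/2$ and $N=m-1$. With
$P_\omega(u)=\det(2\sin\omega_j(u+\rho_h))$, the numbers $\Sigma$ and
$\Sigma^*$ are the values of
\[
F(\omega)=P_\omega(\tfrac m2)\,P_\omega(\tfrac{m-1}2)\big/
P_\omega(\tfrac n2)
\]
at $\omega=\theta$ and $\omega=\theta+\pi$. In both cases $m\omega_j/\pi$ is
an integer. Let $J$ be the set of those $j$ for which it is odd, and $K$ the
complement. Then $\sin\omega_j(\frac m2+u)$ is $\pm\cos\omega_ju$ for
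$j\in J$ and $\pm\sin\omega_ju$ for $j\in K$. These signs, and the order of
the columns, do not affect the product of the two determinants in the
numerator. Their rows are indexed by $u=\rho_h$ and by $u=\rho_h-\frac12$,
respectively. Replace every pair of rows $u,-u$ by its sum and its
difference.

The first matrix now has $\lceil n/2\rceil$ rows supported on $J$ and
$\lfloor n/2\rfloor$ rows supported on $K$. So $F(\omega)=0$ unless
$\#J=\lceil n/2\rceil$. In that case the first matrix is block diagonal. The
second has $\lfloor n/2\rfloor$ rows supported on $J$, it has
$\lceil n/2\rceil-1$ rows supported on $K$, and it has the further row
$u=-n/2$. Hence it is block triangular, with that row completing the block
which lacks one. All four diagonal blocks are evaluated by \eqref{eq:Van}.
Up to constants, $g_1(\omega_j)$ is $1$ and $\cos\frac{\omega_j}2$ in the two
blocks on $J$, and it is $\sin\omega_j$ and $\sin\frac{\omega_j}2$ in the two
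blocks on $K$. The denominator is also evaluated by \eqref{eq:Van}, with
$g_1(\omega_j)=2\sin\frac{\omega_j}2$. Altogether,
\begin{equation}\label{eq:F}
F(\omega)=C_n\,\frac{V_J^2V_K^2}{V_{J\cup K}}
\prod_{j\in J}\cot\frac{\omega_j}2\prod_{j\in K}\sin\omega_j .
\end{equation}
Here $C_n$ depends only on $n$, and $V_J$ is the product of
$\cos\omega_j-\cos\omega_l$ over $j<l$ in $J$.

For $\omega=\theta$, the set $J$ consists of the odd indices. Adding $\pi$
negates every $\cos\omega_j$ and $\sin\omega_j$, and it turns
$\cot\frac{\omega_j}2$ into $-\tan\frac{\omega_j}2$. This produces the sign
$(-1)^{\binom n2+n}$. If $m$ is even, then $J$ stays the same, and we get the
first line of \eqref{eq:SC}. If $m$ is odd, then $J$ and $K$ are exchanged.
For odd $n$ this makes $F$ vanish. For even $n$ it multiplies $|F|$ by
$2\sin^2\frac{\theta_j}2$ for each odd $j$, and divides it by
$2\cos^2\frac{\theta_j}2$ for each even $j$. This completes the proof.
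\end{proof}

\begin{Remark}
(1) The proofs give an exponentially small relative error in every result,
apart from the second half of Theorem~\ref{thm:Afix}.

(2) The expressions printed in \cite{Kr} arise by writing out $P$ and $Q$.
For instance, if $I\cap\LL=\{1,\dots,N\}$, then the summand in \eqref{eq:Sig}
is $P(\frac{n+1}2)$ times
\[
\prod_{h=0}^n\prod_{l=1}^n\frac{[N+l-h]}{[n+l-h]},
\qquad\text{respectively}\qquad
\prod_{h=1}^{2n}\frac{[(N-n+h)/2]}{[h/2]}
\prod_{h=1}^{n-1}\prod_{l=1}^n\frac{[N+l-h]}{[n+l-h]},
\]
in types $\tilde C_n$ and $\tilde B_n$. In type $\tilde D_n$, with $q=N-n-1$
and $[r]!=[1][2]\cdots[r]$, it is
\[
P(c)\,\frac{\prod_h[q+2h]}{[n-1]!}\prod_{h<l}\frac{[q+h+l]}{[h+l-2]}
\ \sum_{r=1}^n\frac{(-1)^{n-r}(q+2r)}{[r-1]!\,[n-r]!\,\prod_h[q+r+h]},
\]
where vanishing factors are to be cancelled first.

(3) For integral $m$ and integral end points, two corrections are needed in
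type $\tilde D_n$. In \cite[Theorems~30 and 32]{Kr}, the linear factors
$m-n+2k-2$ and $m-n+2k-3$ in the second and fourth sums should be $m-n+2k-1$
and $m-n+2k-2$, as the last display shows. Also, the four oscillating terms
of \cite[Theorem~30]{Kr}, which all carry the same sign, should be replaced
by the two terms coming from \eqref{eq:SD}. As a check, take $n=m=3$. The
graph then consists of the adjacent points $(3,1,0)$ and $(3,2,0)$, each with
two pendant neighbours, namely $(2,1,0)$, $(4,1,0)$ and $(3,2,\pm1)$. For
$\eta=(2,1,0)$ we get $W_k(\eta)=(2^{k+1}+(-1)^k)/3$, whose main term does
not oscillate. This agrees with Theorem~\ref{thm:free}, where $\La=2$,
$\De(\eta)=6$, $Z=432$, $\Sigma=48$ and $\Sigma^*=6-6=0$.
\end{Remark}

\appendix
\section{A sum of determinants}

We prove here the identity behind Theorems~\ref{thm:Afree} and
\ref{thm:free}, and we deduce the mean value property from it.

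\begin{AppLemma}[Macdonald]\label{lem:Mac}
For positive integers $n$ and $N$,
\begin{equation}\label{eq:Mac}
\sum_{N>x_1>\dots>x_n\ge0}\ \det_{1\le h,j\le n}\big(z_j^{x_h}\big)
=\frac{\det_{1\le h,j\le n}\big(z_j^{n-h}-z_j^{N+h-1}\big)}
{\prod_j(1-z_j)\prod_{j<l}(1-z_jz_l)} .
\end{equation}
\end{AppLemma}

\begin{proof}
Denote the right-hand side by $H_N$. Replacing $z_j$ by $1/z_j$ multiplies
the $j$-th column of the numerator by $-z_j^{1-N-n}$. So the numerator
vanishes if $z_j=1$ or $z_jz_l=1$. Hence $H_N$ is a polynomial, and its
degree in each variable is at most $(N+n-1)-n=N-1$. The same observation
shows that
\begin{equation}\label{eq:rec}
H_N(z_1,\dots,z_n)=(z_1\cdots z_n)^{N-1}H_N(1/z_n,\dots,1/z_1).
\end{equation}
Modulo $z_1^N,\dots,z_n^N$, the numerator is the Vandermonde determinant.
Therefore $H_N$ consists of exactly those terms of the power series
\[
L_n=\prod_j\frac1{1-z_j}\prod_{j<l}\frac{z_j-z_l}{1-z_jz_l}
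=\sum_x\ell_n(x)\,z_1^{x_1}\cdots z_n^{x_n}
\]
in which all exponents are less than $N$. Since $L_n$ is alternating, it
remains to show that $\ell_n(x)=1$ for $x_1>\dots>x_n\ge0$.

As $L_n$ does not depend on $N$, we may use \eqref{eq:rec} with $N=x_1+1$.
It gives $\ell_n(x)=\ell_n(x_1-x_n,\dots,x_1-x_2,0)$. So we may assume that
$x_n=0$. Setting $z_n=0$ turns $L_n$ into $z_1\cdots z_{n-1}L_{n-1}$, whence
$\ell_n(x)=\ell_{n-1}(x_1-1,\dots,x_{n-1}-1)$. The claim follows by
induction, starting from $L_0=1$.
\end{proof}

For $\omega\in\mathbb R^n$ put
\[
\Psi_\omega(u)=\det_{1\le h,j\le n}
\Big(\frac{\sin\omega_j(u+\rho_h)}{\omega_j}\Big),
\]
where the entry means $u+\rho_h$ if $\omega_j=0$. By \eqref{eq:Van},
\[
\Psi_\omega(n/2)=\prod_j\frac{\sin(\omega_j/2)}{\omega_j}
\prod_{j<l}(2\cos\omega_j-2\cos\omega_l).
\]
This is non-zero for the vectors $\theta$ and $\theta+\pi$ of
Section~\ref{sec:5}, because $0\le\theta_1<\dots<\theta_n<\pi$.

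\begin{AppLemma}\label{lem:mean}
Suppose that $\Psi_\omega(n/2)\ne0$, and let $f_j(u)$ be a linear combination
of $e^{i\omega_ju}$ and $e^{-i\omega_ju}$, for $j=1,\dots,n$. Let
$x_1>\dots>x_n$ range over a set of $N\ge1$ real numbers with consecutive
differences $1$ and mean $c$. Then
\[
\sum_{x_1>\dots>x_n}\det_{h,j}\big(f_j(x_h)\big)
=\frac{\Psi_\omega(N/2)}{\Psi_\omega(n/2)}\,
\det_{h,j}\big(f_j(c+\rho_h)\big).
\]
\end{AppLemma}

\begin{proof}
Both sides are linear in each $f_j$, and $\Psi_\omega$ is even in each
$\omega_j$. So it is enough to treat $f_j(u)=e^{i\omega_ju}$. By continuity
we may take $\omega$ generic. A translation of the set multiplies both sides
by the same factor, so we may also assume that the set is $\{0,\dots,N-1\}$.
The left-hand side is then $H_N$ at $z_j=e^{i\omega_j}$. Since
\[
z_j^{n-h}-z_j^{N+h-1}
=-2i\,e^{i\omega_j(N+n-1)/2}\sin\omega_j\big(\tfrac N2+\rho_{n+1-h}\big),
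\]
we have $H_N/H_n=e^{i|\omega|(N-n)/2}\,\Psi_\omega(N/2)/\Psi_\omega(n/2)$.
Finally, $H_n=\det(z_j^{n-h})$ by \eqref{eq:Mac}, and
$n-h+\frac{N-n}2=c+\rho_h$.
\end{proof}

\end{document}
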